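# The radius of local constancy of characters of reductive p-adic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi$ be a representation of depth $\rho$ of a reductive $p$-adic group, and let $\gamma\in T$ be a regular semisimple element of singular depth $s$. If $T$ is tame, we prove that the character of $\pi$ is constant on $\gamma T_{\max\{\rho,s\}+}$, with no hypothesis on the field. For wild tori this is false, and we give an explicit correction term. Under a mild condition on $p$, we obtain for tame tori a larger neighbourhood in which each root is treated separately. This neighbourhood cannot be enlarged in general.

## 1. Introduction

Let $k$ be a nonarchimedean local field of any characteristic, with residue characteristic $p$. Its valuation $\nu$ is normalized by $\nu(k^\times)=\mathbb Z$ and extended to algebraic extensions. Let $\mathbf G$ be a connected reductive $k$-group and $G=\mathbf G(k)$. We call a group *tame* if it splits over a tamely ramified extension.

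Let $(\pi,V)$ be a smooth complex representation of $G$ of finite length and of depth at most $\rho\ge0$, in the sense of §2.1. If $\pi$ is irreducible and $\mathbf G$ is tame, one may take $\rho$ to be the Moy–Prasad depth. The character $\Theta_\pi$ is a locally constant function on the regular semisimple set ([HC]; see [AK, §13] for arbitrary characteristic).

Fix a regular semisimple $\gamma\in G$. Let $\mathbf T$ be its connected centralizer, $T=\mathbf T(k)$, and $\Phi\subset X^*(\mathbf T)$ the absolute root system. Put
$$s_\alpha=\max\{0,\nu(\alpha(\gamma)-1)\},\qquad s=\max_{\alpha\in\Phi}s_\alpha ,$$
$$T_b=\{t\in T:\nu(\beta(t)-1)\ge b\text{ for all }\beta\in X^*(\mathbf T)\}\quad(b>0),\qquad T_{b+}=\bigcup_{b'>b}T_{b'} .$$
Let $E/k$ be a finite Galois extension splitting $\mathbf T$, with different $\mathfrak D_{E/k}$, and put
$$w=\nu(\mathfrak D_{E/k})-1+1/e(E/k).$$
Then $w\geq0$, with equality exactly when $E/k$ is tame. In characteristic zero, $w\le\nu(e(E/k))$ [Se, III.6].

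### Previous results

* Korman [Ko] proved that $\Theta_\pi$ is constant on $\gamma T_{r+}$ for $r=\max\{\rho,s\}+s$. He assumes that $\operatorname{char}k=0$, that $\gamma$ is compact, that $\mathbf T$ is tame, and that the Lie algebra has a suitable invariant form.
* Adler and Korman [AK, §12] obtained $r=\max\{\rho,2s\}$ for tame $\gamma$, as a case of a local character expansion. Their hypotheses include an invariant form and a mock exponential map. Spice [Sp] generalized their expansion.
* Meyer and Solleveld [MS, §7] treat all $\mathbf G$ and $\gamma$, with an integral level in place of $\rho$. They obtain $r=\max\{\rho,s\}$ when $\mathbf T$ contains a maximal $k$-split torus. Their general bound is larger and involves the fixed points of $\gamma$ in the building. They suggest that $\max\{\rho,s\}$ should always work.
* Aizenbud, Gourevitch, Kazhdan and Sayag [AGKS] recently gave, in any characteristic, a bound linear in the logarithmic size of $\gamma$ and the valuation of its discriminant. The constant is unspecified and depends on $\pi$.

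### New results

**Theorem A.** *Let $k$, $\mathbf G$ and $\gamma$ be arbitrary. Put $\rho'=\rho$ if $\mathbf G$ is tame and $\rho'=\rho+w$ otherwise, and let*
$$r=\max\{\rho',\ s+2w,\ 3w\}.$$
*In particular, $r=\max\{\rho,s\}$ if $E/k$ is tame.*

1. *$\Theta_\pi$ is constant on $\gamma T_{r+}$, and hence on the union of its conjugates.*
2. *Suppose $\gamma$ is compact modulo the centre, and let $x$ be a Galois-fixed point of the apartment of $\mathbf T$ over $E$. Then $\Theta_\pi$ is constant on $\gamma G_{x,r+}$, with value $\operatorname{tr}\bigl(\pi(\gamma)\mid V^{G_{x,r+}}\bigr)$.*

The number $s$ records only the most singular root. To treat the roots separately, define
$$\Lambda(\gamma,\rho)=\{t\in T_{\rho+}:\ \nu(\alpha(t)-1)>s_\alpha\ \text{ for every }\alpha\in\Phi\}\ \supset\ T_{\max\{\rho,s\}+}.$$
Let $\mathsf G$ be the reductive group over $\overline{\mathbb F}_p$ with the root datum of $\mathbf G$. We use two conditions.

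* **(H1)** For every $\Psi\subset\Phi$, the groups $X^*(\mathbf T)/\mathbb Z\Psi$ and $X_*(\mathbf T)/\mathbb Z\Psi^\vee$ have no $p$-torsion. That is, $p$ is *pretty good* in the sense of [He].
* **(H2)** The adjoint and coadjoint representations of $\mathsf G$ are isomorphic.

Both hold if $p$ is very good for $\mathbf G$, for instance if $p$ does not divide the order of the Weyl group $W$. For forms of $\mathrm{GL}_n$ they hold for every $p$.

**Theorem B.** *If $\mathbf T$ is tame and (H1), (H2) hold, then $\Theta_\pi$ is constant on $\gamma\Lambda(\gamma,\rho)$.*

For example, take $\rho=0$ and a compact diagonal $\gamma\in\mathrm{GL}_3(k)$ with $s_{12}=s$ and $s_{13}=s_{23}=0$. If the residue field has $q$ elements, the subgroups $T_{2s+}$, $T_{s+}$ and $\Lambda(\gamma,0)$ have index $q^{6s}$, $q^{3s}$ and $q^{s}$ in $T_{0+}$.

A statement of the same shape as Theorem B was proved by Tsai [Ts, §5] for Shalika germs on the Lie algebra, in sufficiently large residue characteristic.

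**Theorem C (sharpness).**

1. *Let $k=\mathbb Q_p$, let $\mathbf T$ be split, let $p>|W|$, and let $\gamma$ be compact. Then $\Lambda(\gamma,\rho)$ is the largest open subgroup $H\subset T_{0+}$ such that every irreducible character of depth at most $\rho$ is constant on the regular part of $\gamma H$.*
2. *For a wild torus in $\mathrm{SL}_2(\mathbb Q_2)$, the character need not be constant on $\gamma T_{\max\{\rho,s\}+}$. For a unitary group in two variables over $\mathbb Q_2$, there are examples with $w=1$, $\rho$ fixed and $s$ arbitrarily large, in which $\Theta_\pi$ is not constant on $\gamma T_{s+2w}$.*

Thus the suggestion of Meyer and Solleveld is true for tame tori and false in general, and the term $s+2w$ in Theorem A is exact. We do not know whether the terms $3w$ and $\rho+w$ are needed, or whether Theorem B holds without (H1) and (H2).

**Methods.** The use of partial traces goes back to Howe and is also the method of [Ko]. Lemma 4 below is an integral form of Harish-Chandra's submersion principle [HC]. The proof of Theorem B uses Euler characteristics on the building, in the spirit of [SS, MS, BKV]. It also uses the idea of moving in the building in a direction that destabilizes a nilpotent element, as in the work of Moy–Prasad and DeBacker [D].

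## 2. Preliminaries

### 2.1. Filtrations and depth

Put $\Gamma=\operatorname{Gal}(E/k)$. Enlarging $E$ by a tame extension does not change $w$. So when $\mathbf G$ is tame, we assume that it splits over the maximal tame subextension $E'$ of $E/k$.

Let $\mathfrak g$ be the Lie algebra of $G$. A tilde denotes objects over $E$: thus $\tilde G=\mathbf G(E)$ and $\tilde{\mathfrak g}=\mathfrak g\otimes_kE$, and $\tilde{\mathcal B}$ is the extended building of $\tilde G$. We write $\mathcal A(\mathbf S)\subset\tilde{\mathcal B}$ for the apartment of an $E$-split maximal torus $\mathbf S$. The building $\mathcal B$ of $G$ lies in $\tilde{\mathcal B}^\Gamma$, with equality if $E/k$ is tame [P].

Let $\tilde G_{y,b}$ and $\tilde{\mathfrak g}_{y,b}$ be the Moy–Prasad filtrations, indexed using $\nu$. For $y\in\tilde{\mathcal B}^\Gamma$ put
$$G_{y,b}=G\cap\tilde G_{y,b}\quad(b>0),\qquad \mathfrak g_{y,b}=\mathfrak g\cap\tilde{\mathfrak g}_{y,b}.$$
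For tame $\mathbf G$ and $y\in\mathcal B$, these are the usual Moy–Prasad filtrations. For wild $\mathbf G$ several conventions exist, and we always use this one.

We say that $\pi$ has *depth at most $\rho$* if
$$V=\sum_{z\in\mathcal B}V^{G_{z,\rho+}}.$$
Every representation of finite length satisfies this for some $\rho$.

We recall standard facts about split groups ([BT, §6.4], [A, §1], [Y, §§1–2]). For $0<b\le b'\le 2b$ there is the Moy–Prasad isomorphism $\tilde G_{y,b}/\tilde G_{y,b'}\cong\tilde{\mathfrak g}_{y,b}/\tilde{\mathfrak g}_{y,b'}$, independent of the choice of apartment. One has $[\tilde G_{y,b},\tilde G_{y,b'}]\subset\tilde G_{y,b+b'}$, and on the graded pieces commutators correspond to brackets.

More generally, let $y\in\mathcal A(\mathbf S)$, and let $f:\Phi(\mathbf S)\cup\{0\}\to[0,\infty)$ be *concave*, meaning that $f(\sum\alpha_i)\le\sum f(\alpha_i)$ whenever the left side is defined. For $b>0$, let $H_b$ be generated by $\mathbf S(E)_{b+f(0)}$ and the root subgroups $\mathbf U_\alpha(E)_{y,b+f(\alpha)}$. Let $\mathfrak h_b$ be the corresponding lattice. Each element of $H_b$ is uniquely a product of elements of these subgroups, in any fixed order. For $b\le b'\le 2b$, factor-by-factor linearization gives compatible isomorphisms
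$$H_b/H_{b'}\cong\mathfrak h_b/\mathfrak h_{b'}.$$

We call $(H_b,\mathfrak h_b)_b$ a *Galois system* if the groups and lattices are $\Gamma$-stable and these isomorphisms are equivariant. We need two kinds.

* **(a)** $\mathbf S$ is defined over $k$, and $y$ and $f$ are $\Gamma$-invariant.
* **(b)** $H_b=\tilde G_{y,b}\cap\tilde G_{z,b+\delta}$, with $y,z\in\tilde{\mathcal B}^\Gamma$ and $\delta\ge0$.

For (b), use an apartment containing $y$ and $z$, and $f(\alpha)=\max\{0,\delta-\alpha(z-y)\}$. The isomorphisms are equivariant because they are restrictions of the product of the Moy–Prasad isomorphisms at $y$ and at $z$.

### 2.2. Two remarks on traces

For a smooth one-dimensional character $\chi$ of a compact open subgroup $K$, let $e_\chi$ be the projector of $V$ onto its $\chi$-isotypic part. Write $e_K$ when $\chi=1$. Suppose that $\eta\in G$ and $\operatorname{tr}(\pi(\eta)e_\chi)\neq0$.

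**(T1)** *If $g$ normalizes $(K,\chi)$ and $g\eta g^{-1}=\eta h$ with $h\in K$, then $\chi(h)=1$.*

Indeed, $\pi(g)$ commutes with $e_\chi$, so $\operatorname{tr}(\pi(\eta)e_\chi)=\operatorname{tr}(\pi(\eta h)e_\chi)=\chi(h)\operatorname{tr}(\pi(\eta)e_\chi)$.

**(T2)** *There is $z\in\mathcal B$ such that $\chi$ is trivial on $K\cap G_{z,\rho+}$.*

Indeed, $e_\chi v\ne0$ for some $z$ and some $v\in V^{G_{z,\rho+}}$. For $h$ in the intersection, $e_\chi v=e_\chi\pi(h)v=\chi(h)e_\chi v$.

### 2.3. Reduction to elements that are compact modulo the centre

If $t\in T_{0+}$ and $\nu(\alpha(t)-1)>s_\alpha$ for all $\alpha$, then $\gamma t$ is regular and has the same numbers $s_\alpha$ as $\gamma$.

Let $P=LN$ be the parabolic subgroup with $T\subset L$ whose roots are those with $\nu(\alpha(\gamma))\geq0$. The element $\gamma t$ defines the same parabolic. By Casselman's theorem ([C]; see also [MS, §7.2]), $\Theta_\pi(\gamma t)$ is the value at $\gamma t$ of the character of the unnormalized Jacquet module $V_N$.

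This module has finite length, and it has depth at most $\rho$. To see the latter, write any $z\in\mathcal B$ as $nz'$, with $n\in N$ and $z'$ in the building of $L$. Then $V^{G_{z,\rho+}}$ and $V^{G_{z',\rho+}}$ have the same image in $V_N$, and this image is fixed by $L_{z',\rho+}$.

Tameness, (H1) and (H2) pass to $L$. So in proving Theorems A and B **we may and do assume that $\gamma$ is compact modulo the centre**. Equivalently, every $\alpha(\gamma)$ is a unit.

### 2.4. Galois descent with loss $w$

For a finite separable extension $E/F$ with ramification index $e$ and different $\mathfrak p_E^d$, one has $\operatorname{Tr}_{E/F}(\mathfrak p_E^n)=\mathfrak p_F^{\lfloor (n+d)/e\rfloor}$ [Se, III.3]. Hence there is $c\in E$ with
$$\operatorname{Tr}_{E/k}(c)=1,\qquad\nu(c)\ge-w.$$
The same formula, applied to $E/E'$, gives $\nu(\operatorname{Tr}_{E/E'}a)\geq\nu(a)+w$ for all $a\in E$.

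For $X\in\tilde{\mathfrak g}$ put $X^\natural=\sum_{\sigma\in\Gamma}\sigma(cX)$. This is a $k$-linear projection onto $\mathfrak g$.

**Lemma 1.** *If $y\in\tilde{\mathcal B}^\Gamma$ and $X\in\tilde{\mathfrak g}_{y,b}$, then $X^\natural\in\mathfrak g_{y,b-w}$. If moreover $\mathbf G$ is tame and $y\in\mathcal B$, then $X^\natural\in\mathfrak g_{y,b}$.*

*Proof.* The first claim is clear. In the second case $y$ lies in the apartment of an $E'$-split maximal torus. So there are a basis $X_i$ of $\mathfrak g\otimes E'$ and real numbers $m_i$ with
$$\tilde{\mathfrak g}_{y,b}=\Bigl\{\sum a_iX_i:\nu(a_i)+m_i\ge b\Bigr\}.$$
Therefore $\operatorname{Tr}_{E/E'}(cX)\in\tilde{\mathfrak g}_{y,b}$. Applying $\operatorname{Tr}_{E'/k}$ keeps it in this $\Gamma$-stable lattice. ∎

**Lemma 2.** *Let $(H_b,\mathfrak h_b)$ be a Galois system, let $b>w$, and let $X\in\mathfrak h_b^\Gamma$. Then there is $h\in H_b^\Gamma$ whose class in $H_b/H_{2b-w}$ corresponds to $X$.*

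*Proof.* Start with $h\in H_b$ corresponding to $X$ modulo $H_{2b}$. Then $h^{-1}\sigma(h)\in H_{2b}$ for all $\sigma$.

Suppose inductively that all $h^{-1}\sigma(h)$ lie in $H_m$, where $m\geq2b>2w$. Let $A_\sigma\in\mathfrak h_m$ correspond to $h^{-1}\sigma(h)$ modulo $\mathfrak h_{2m}$. Then $A_{\sigma\tau}\equiv A_\sigma+\sigma A_\tau$ modulo $\mathfrak h_{2m}$. The element $Y=\sum_\tau\tau(c)A_\tau\in\mathfrak h_{m-w}$ therefore satisfies
$$\sigma Y\equiv Y-A_\sigma\pmod{\mathfrak h_{2m-w}}.$$
Put $m'=2(m-w)$, and let $g\in H_{m-w}$ correspond to $Y$ modulo $H_{m'}$. Then $(hg)^{-1}\sigma(hg)$ corresponds to $-Y+A_\sigma+\sigma Y$, so it lies in $H_{m'}$. Replace $h$ by $hg$ and $m$ by $m'$.

Since $m'-2w=2(m-2w)$, this process converges to a $\Gamma$-fixed element. All the corrections lie in $H_{2b-w}$. ∎

**Lemma 3.** *Let $\mathbf S$ be a maximal $k$-torus split by $E$, and let $y\in\mathcal A(\mathbf S)^\Gamma$. Let $\eta\in\mathbf S(k)$ and $s_0\geq0$ be such that every $\alpha(\eta)$ is a unit, and $\nu(\alpha(\eta)-1)\le s_0$ whenever $\alpha(\eta)\ne1$. Put $\mathfrak q=(\operatorname{Ad}\eta-1)\mathfrak g$. Let $u>\max\{s_0+2w,3w\}$, put $a=u-w$, and let*
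$$Q=\tilde G_{y,a}/\tilde G_{y,u+}\cong\tilde{\mathfrak g}_{y,a}/\tilde{\mathfrak g}_{y,u+}.$$

1. *The image of $G_{y,a}$ in $Q$ is contained in the image of $\mathfrak g_{y,a}$.*
2. *$\tilde G_{y,a-s_0}$ acts trivially on $Q$.*
3. *For each $X\in\mathfrak q\cap\mathfrak g_{y,a}$ there is $g\in G_{y,a-s_0}$ such that $\eta^{-1}g\eta g^{-1}$ lies in $G_{y,a}$ and has the same image in $Q$ as $X$.*

*Proof.* The assumptions on $u$ say that $2a-w>u$ and $a-s_0>w$. The first inequality justifies the isomorphism in the statement, and the second gives (2).

(1) Let $h\in G_{y,a}$ correspond to $X\in\tilde{\mathfrak g}_{y,a}$ modulo $\tilde{\mathfrak g}_{y,2a}$. Then
$$X^\natural-X=\sum_\sigma\sigma(c)(\sigma X-X)\in\tilde{\mathfrak g}_{y,2a-w}\subset\tilde{\mathfrak g}_{y,u+}.$$

(3) Put $f(\alpha)=\max\{0,s_0-\nu(\alpha(\eta)-1)\}$ and $f(0)=0$. The ultrametric inequality gives $f(\sum\alpha_i)\le\max f(\alpha_i)$. So $f$ defines a Galois system $(H_b,\mathfrak h_b)$ of type (a).

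Put $\phi(g)=\eta^{-1}g\eta g^{-1}$. This map is trivial on $\mathbf S(E)$, and
$$\phi(gg')=\phi(g)\cdot g\phi(g')g^{-1},\qquad\phi(x_\alpha(v))=x_\alpha\bigl((\alpha(\eta)^{-1}-1)v\bigr),$$
where $x_\alpha$ parametrizes $\mathbf U_\alpha$. Hence $\phi(H_b)\subset\tilde G_{y,b+s_0}$. By (2), $\phi$ induces a homomorphism $\bar\phi:H_{a-s_0}\to Q$, with values in the image of $\tilde{\mathfrak q}\cap\tilde{\mathfrak g}_{y,a}$.

Let $Q_1\subset Q$ be the image of $\mathfrak q\cap\mathfrak g_{y,a}$. The projection onto $\tilde{\mathfrak q}$ along $\ker(\operatorname{Ad}\eta-1)$ is defined over $k$ and preserves the filtration at $y$. Together with (1), this shows that $\bar\phi(H_{a-s_0}^\Gamma)\subset Q_1$. We prove equality.

Let $X\in\mathfrak q\cap\mathfrak g_{y,b+s_0}$ with $b\ge a-s_0>w$. The element $Y\in\mathfrak q$ with $(\operatorname{Ad}\eta^{-1}-1)Y=X$ lies in $\mathfrak h_b^\Gamma$. Write $Y=\sum dx_\alpha(v_\alpha)$. By Lemma 2 there is a $\Gamma$-fixed element
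$$g=\prod x_\alpha(v_\alpha)\cdot g_1,\qquad g_1\in H_{2b-w}.$$
Then $\bar\phi(g)-X=\bar\phi(g_1)$. This is an element of $Q_1$ that comes from $\tilde{\mathfrak g}_{y,(b+s_0)+}$. Descending induction on the finite filtration of $Q_1$ finishes the proof. ∎

### 2.5. Transversality

Let $\mathfrak t$ be the Lie algebra of $T$, and put $\mathfrak t^\perp=(\operatorname{Ad}\gamma-1)\mathfrak g$. Thus $\tilde{\mathfrak t}^\perp$ is the sum of the root spaces.

**Lemma 4.** *For $x\in\mathcal A(\mathbf T)$, $z\in\tilde{\mathcal B}$ and $u\in\mathbb R$,*
$$\tilde{\mathfrak g}_{x,u}=(\tilde{\mathfrak t}^\perp\cap\tilde{\mathfrak g}_{x,u})+(\tilde{\mathfrak g}_{x,u}\cap\tilde{\mathfrak g}_{z,u}).$$

*Proof.* Choose $x'$ in an open alcove of $\mathcal A(\mathbf T)$ whose closure contains $x$. The Iwahori subgroup at $x'$ is $\tilde G_{x',0+}\mathbf T(E)_0$. By the affine Bruhat decomposition, $z=gz'$ with $z'\in\mathcal A(\mathbf T)$ and $g\in\tilde G_{x',0+}$. Since $g$ fixes $x$,
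$$\operatorname{Ad}(g)\tilde{\mathfrak t}_u\subset\tilde{\mathfrak g}_{x,u}\cap\tilde{\mathfrak g}_{z,u}.$$

Let $\operatorname{pr}$ be the projection onto $\tilde{\mathfrak t}$ along $\tilde{\mathfrak t}^\perp$. For $H\in\tilde{\mathfrak t}_0$ we have $\operatorname{Ad}(g)H-H\in\tilde{\mathfrak g}_{x',0+}$. So the $E$-linear map $\operatorname{pr}\circ\operatorname{Ad}(g)$ preserves $\tilde{\mathfrak t}_0$ and is the identity modulo $\mathfrak p_E\tilde{\mathfrak t}_0$. It is therefore an automorphism of every $\tilde{\mathfrak t}_u$. Thus $\tilde{\mathfrak g}_{x,u}\cap\tilde{\mathfrak g}_{z,u}$ projects onto $\tilde{\mathfrak t}_u=\operatorname{pr}(\tilde{\mathfrak g}_{x,u})$. ∎

## 3. Proof of Theorem A

Fix $x\in\mathcal A(\mathbf T)^\Gamma$, and write $K_b=G_{x,b}$. These groups are normalized by $\gamma$. We first show that
$$\operatorname{tr}(\pi(\gamma)e_{K_{u+}})=\operatorname{tr}(\pi(\gamma)e_{K_u})\qquad\text{for every }u>r.\tag{3.1}$$

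Use Lemma 3 with $\mathbf S=\mathbf T$, $y=x$, $\eta=\gamma$ and $s_0=s$, so that $a=u-w$. The group $K_a/K_{u+}$ is a subgroup of the finite abelian group $Q$. The difference of the two sides of (3.1) is the sum of $\operatorname{tr}(\pi(\gamma)e_\chi)$ over the characters $\chi$ of $K_a/K_{u+}$ that are nontrivial on $K_u$. So it suffices to show that $\operatorname{tr}(\pi(\gamma)e_\chi)\neq0$ forces $\chi|_{K_u}=1$.

Choose $z\in\mathcal B$ as in (T2), and let $h\in K_u$. By Lemma 3(1), the image of $h$ in $Q$ is that of some $X\in\mathfrak g_{x,u}$. By Lemma 4, write $X=X_1+X_2$ with
$$X_1\in\tilde{\mathfrak t}^\perp\cap\tilde{\mathfrak g}_{x,u},\qquad X_2\in\tilde{\mathfrak g}_{x,u}\cap\tilde{\mathfrak g}_{z,u}.$$
Then $X=X_1^\natural+X_2^\natural$. Put $\delta=w$ if $\mathbf G$ is tame and $\delta=0$ otherwise. In both cases $a+\delta>\rho$. By Lemma 1,
$$X_1^\natural\in\mathfrak t^\perp\cap\mathfrak g_{x,a},\qquad X_2^\natural\in\mathfrak g_{x,a}\cap\mathfrak g_{z,a+\delta}.$$

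By Lemma 3(3), the class of $X_1^\natural$ in $Q$ is that of some $h_1=\gamma^{-1}g\gamma g^{-1}\in K_a$ with $g\in K_{a-s}$. By Lemma 3(2) and (T1), $\chi(h_1)=1$.

Apply Lemma 2 to the system of type (b) attached to $x,z,\delta$. Since $2a-w>u$, the class of $X_2^\natural$ in $Q$ is that of some $h_2\in K_a\cap G_{z,a+\delta}$. By the choice of $z$, $\chi(h_2)=1$.

Since $h\in h_1h_2K_{u+}$, we get $\chi(h)=1$. This proves (3.1).

The jumps of the filtration $K_u$ are discrete, and $\operatorname{tr}(\pi(\gamma)e_{K_u})=\Theta_\pi(\gamma)$ for large $u$. So (3.1) gives
$$\Theta_\pi(\gamma)=\operatorname{tr}(\pi(\gamma)e_{K_{r+}}).$$
For $t\in T_{r+}$ the same formula holds for $\gamma t$, with the same $x$ and $r$. Since $t\in K_{r+}$, this proves part (1).

For part (2), let $h\in K_u$ with $u>r$. Represent its class in $Q$ by $X'+X''$, with $X'\in\mathfrak t\cap\mathfrak g_{x,u}$ and $X''\in\mathfrak t^\perp\cap\mathfrak g_{x,u}$. Lemma 2 for the group $\mathbf T$ gives $t\in T_u$ with class $X'$. Lemma 3 gives $g\in K_{a-s}$ such that $\gamma^{-1}g\gamma g^{-1}$ has class $-X''$. Then
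$$g\gamma hg^{-1}\in\gamma tK_{u+}.$$
Repeat this with $\gamma t$ in place of $\gamma$. It follows that, for every $b$, each element of $\gamma K_{r+}$ is conjugate into $\gamma T_{r+}K_b$. For large $b$, this set consists of regular elements and $\Theta_\pi$ is constant on it, by part (1) and the compactness of $T_{r+}$. ∎

## 4. Proof of Theorem B

In this section $E/k$ is tame, so $w=0$, and (H1), (H2) hold. The letter $r$ no longer denotes the number in Theorem A.

### 4.1. Reduction to central translations

**Lemma 5.** *Let $\Psi\subset\Phi$ be $\Gamma$-stable, let $b>0$, and let $t\in T$ satisfy $\nu(\alpha(t)-1)\ge b$ for all $\alpha\in\Psi$. Then there is $t'\in T_b$ with $\alpha(t')=\alpha(t)$ for all $\alpha\in\Psi$.*

*Proof.* We have $\mathbf T(E)_b=\operatorname{Hom}(X^*(\mathbf T),E^\times_b)$, where $E_b^\times=\{v:\nu(v-1)\geq b\}$ is a $\mathbb Z_p$-module. By (H1), $\mathbb Z_p\Psi$ is a direct summand of $\mathbb Z_p\otimes X^*(\mathbf T)$. So there is a solution $t'\in\mathbf T(E)_b$.

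The cocycle $t'^{-1}\sigma(t')$ takes values in $\mathbf Z(E)_b$, where $\mathbf Z$ is the largest subtorus of $\mathbf T$ killed by $\Psi$. The correction process in the proof of Lemma 2, carried out in $\mathbf Z$ with $w=0$, makes $t'$ fixed by $\Gamma$. ∎

**Proposition 6.** *Let $r>\rho$ and $\Psi=\{\alpha\in\Phi:s_\alpha\geq r\}$. If $\zeta\in T_{r+}$ and $\alpha(\zeta)=1$ for all $\alpha\in\Psi$, then $\Theta_\pi(\gamma\zeta)=\Theta_\pi(\gamma)$.*

*Proposition 6 implies Theorem B.* Let $t\in\Lambda(\gamma,\rho)$ lie in $T_b\smallsetminus T_{b+}$. Choose $r\in(\rho,b)$ such that no $s_\alpha$ lies in $[r,b)$. For $\alpha\in\Psi$ we then have $\nu(\alpha(t)-1)>s_\alpha\geq b$.

By Lemma 5, $t=t'\zeta$ with $t'\in T_{b+}$ and with $\zeta\in T_b$ killed by $\Psi$. Since $s_\alpha<b$ for $\alpha\notin\Psi$, we have $t'\in\Lambda(\gamma,\rho)$. Proposition 6, applied to $\gamma t'$, gives $\Theta_\pi(\gamma t)=\Theta_\pi(\gamma t')$. After finitely many such steps, $t'$ is so close to $1$ that $\Theta_\pi(\gamma t')=\Theta_\pi(\gamma)$. ∎

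### 4.2. Notation for the proof of Proposition 6

By Lemma 5, write $\gamma=\gamma_0\gamma_1$ with $\gamma_1\in T_r$ and $\alpha(\gamma_0)=1$ for $\alpha\in\Psi$. For $\alpha\notin\Psi$ we have $\nu(\alpha(\gamma_0)-1)=s_\alpha<r$. Fix $s_0\in[0,r)$ bounding these numbers.

Let $\mathbf M=C_{\mathbf G}(\gamma_0)^\circ$. Its root system is $\Psi$, and $\gamma_0$ and $\zeta$ are central in it. We have $\mathfrak g=\mathfrak m\oplus\mathfrak q$ with $\mathfrak q=(\operatorname{Ad}\gamma_0-1)\mathfrak g$. We identify $\mathfrak m^*$ with the annihilator of $\mathfrak q$.

The set $\tilde{\mathcal B}_M=\mathbf M(E)\cdot\mathcal A(\mathbf T)$ is a closed convex copy of the extended building of $\mathbf M(E)$ [BT, §7.6]. Put $\mathcal B_M=\tilde{\mathcal B}_M^\Gamma\subset\mathcal B$. For $y\in\mathcal B_M$ we have $M_{y,b}=M\cap G_{y,b}$, and the filtration $\mathfrak g_{y,b}$ is compatible with $\mathfrak m\oplus\mathfrak q$. Since $\zeta\in T_{r+}$ is central in $\mathbf M$,
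$$\zeta\in G_{y,r+}\qquad\text{for all }y\in\mathcal B_M.\tag{4.1}$$

Fix a $W$- and $\Gamma$-invariant inner product on $X_*(\mathbf T)\otimes\mathbb R$, and let $d$ be the resulting metric on $\tilde{\mathcal B}$. Let $C>0$ be at least the sum of the lengths of all coroots.

For $\xi\in\tilde{\mathfrak g}^*$ and $y\in\tilde{\mathcal B}$, use the dual Moy–Prasad filtration to define
$$\ell_\xi(y)=\inf\{b:\xi\in\tilde{\mathfrak g}^*_{y,-b}\}.$$
On an apartment, $\ell_\xi$ is a maximum of affine functions: one, with gradient $-\beta$, for each weight $\beta$ occurring in $\xi$. So it is convex and continuous, or identically $-\infty$ if $\xi=0$.

Fix an additive character $\psi$ of $k$ that is trivial on $\mathfrak p_k$ but not on the ring of integers. For $y\in\mathcal B$ and $u>0$, every character $\chi$ of $G_{y,u}/G_{y,u+}\cong\mathfrak g_{y,u}/\mathfrak g_{y,u+}$ equals $\psi\circ\xi$ for some $\xi\in\mathfrak g^*$ with $\ell_\xi(y)\le u$. We say that $\xi$ *represents* $\chi$. It is unique up to elements $\xi'$ with $\ell_{\xi'}(y)<u$.

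Let $z\in\mathcal B$ and $u'>0$. By Lemma 2 and tame descent, $G_{y,u}\cap G_{z,u'}$ and $\mathfrak g_{y,u}\cap\mathfrak g_{z,u'}$ have the same image in $\mathfrak g_{y,u}/\mathfrak g_{y,u+}$. Duality of lattices now gives two facts, which also hold for $\mathbf M$.

**(D1)** If $\chi$ is trivial on $G_{y,u}\cap G_{z,u'}$, then it has a representative $\xi$ with $\ell_\xi(z)<u'$.

**(D2)** For $(y',u')$ near $(y,u)$ we have $G_{y,u+}\subset G_{y',u'+}\subset G_{y,u}$, and $\chi$ is trivial on $G_{y',u'+}$ if and only if $\ell_\xi(y')\le u'$.

### 4.3. Destabilizing directions

**Lemma 7.** *Let $\mathsf M$ be a connected reductive group over $\overline{\mathbb F}_p$ satisfying (H1), with Lie algebra $\mathsf m$. Let $\mathsf D$ be a closed subgroup scheme of a maximal torus $\mathsf S$, and put $\mathsf M_0=C_{\mathsf M}(\mathsf D)^\circ$. Let $N\in\mathsf m$ be nilpotent and lie in a weight space of $\mathsf D$.*

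*Then some maximal torus of $\mathsf M_0$ has a cocharacter $\lambda$, which is a sum of distinct coroots of $\mathsf M$, such that $N$ has only positive $\lambda$-weights and the centralizer of $N$ in $\mathsf m$ has only nonnegative $\lambda$-weights.*

*Proof.* If $N=0$, take $\lambda=0$. Otherwise let $\mathsf P$ be Kempf's optimal parabolic subgroup for the unstable vector $N$ [Ke]. The Lie algebra of its unipotent radical contains $N$. Since $\mathsf P$ is canonically attached to the line through $N$, it contains every $\overline{\mathbb F}_p$-point of the scheme-theoretic stabilizer $\mathsf H$ of that line.

The group $\mathsf H$ is smooth. Indeed, the kernel of the natural map $\mathsf H\to\mathbb G_m$ is the centralizer of $N$, and centralizers of subgroup schemes and of Lie subalgebras are smooth under (H1) [He]. The map is surjective, because a nilpotent element is conjugate to its nonzero multiples [J, §2.10].

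Hence $\mathsf H\subset\mathsf P$ as schemes. In particular $\mathsf D\subset\mathsf P$, and $\operatorname{Lie}\mathsf P$ contains the centralizer of $N$ in $\mathsf m$.

The fixed-point scheme $(\mathsf M/\mathsf P)^{\mathsf D}$ and the group $\mathsf M_0$ are smooth, and their tangent spaces are obtained by taking $\mathsf D$-invariants [CGP, A.8.10]. Taking $\mathsf D$-invariants is exact, so each orbit map from $\mathsf M_0$ to $(\mathsf M/\mathsf P)^{\mathsf D}$ has surjective differential. Thus all the orbits are open, and so they are also closed and complete.

By Borel's fixed point theorem, $\mathsf S$ has a fixed point in the orbit of the base point. So $\mathsf P$ contains an $\mathsf M_0$-conjugate $\mathsf S'$ of $\mathsf S$. Take $\lambda$ to be the sum of $\alpha^\vee$ over the roots $\alpha$ of $\mathsf S'$ in the unipotent radical of $\mathsf P$. ∎

**Lemma 8.** *Let $y\in\mathcal B_M$, $m\in M_{y,r}$ and $u>r$. Let $\chi$ be a character of $G_{y,u}/G_{y,u+}$ with $\operatorname{tr}(\pi(\gamma_0m)e_\chi)\ne0$.*

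1. *$\chi$ is trivial on the image of $\mathfrak q\cap\mathfrak g_{y,u}$.*
2. *If $\xi\in\mathfrak m^*$ represents $\chi$, then for every sufficiently small $\epsilon>0$ there is $y_\epsilon\in\mathcal B_M$ with*
$$d(y,y_\epsilon)\le C\epsilon,\qquad m\in\tilde G_{y_\epsilon,r},\qquad\ell_\xi(y_\epsilon)\le u-\epsilon.\tag{4.2}$$

*Proof.* After an unramified enlargement of $E$, there is a maximal $k$-torus $\mathbf S\subset\mathbf M$, split by $E$, with $y\in\mathcal A(\mathbf S)$. It contains the central element $\gamma_0$.

(1) Apply Lemma 3 with $\eta=\gamma_0$. Each element of $\mathfrak q\cap\mathfrak g_{y,u}$ has the same class as some $h=\gamma_0^{-1}g\gamma_0g^{-1}\in G_{y,u}$ with $g\in G_{y,u-s_0}$. Since $r>s_0$, the element $m$ commutes with $g$ and with $h$ modulo $G_{y,u+}$. So $g\gamma_0mg^{-1}\in\gamma_0mhG_{y,u+}$, and (T1) gives $\chi(h)=1$.

(2) Let $X\in\mathfrak m_{y,r}$ correspond to $m$ modulo $M_{y,r+}$. Apply (T1) to the elements of $M_{y,u-r}$, which commute with $\gamma_0$. This gives
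$$\psi(\xi([X,Y]))=1\qquad\text{for all }Y\in\mathfrak m_{y,u-r}.\tag{4.3}$$

We now pass to leading terms. Choose a Chevalley basis for $\mathbf S$, the corresponding origin of $\mathcal A(\mathbf S)$, and a uniformizer of $E$. Dropping powers of the uniformizer identifies $\tilde{\mathfrak g}_{y,b}/\tilde{\mathfrak g}_{y,b+}$, after extension of scalars to $\overline{\mathbb F}_p$, with the sum of those weight spaces of $\operatorname{Lie}\mathsf G$ whose weights $\beta$ satisfy $\beta(y)\equiv b\pmod{\nu(E^\times)}$. The same holds for the duals, and these identifications respect brackets and pairings.

Let $\mathsf S\subset\mathsf M\subset\mathsf G$ correspond to $\mathbf S\subset\mathbf M\subset\mathbf G$. Let $\mathsf D\subset\mathsf S$ be the subgroup scheme whose character group is the image of
$$X^*(\mathbf S)\to\mathbb R/\nu(E^\times),\qquad\beta\mapsto\beta(y).$$
The graded pieces above are the weight spaces of $\mathsf D$. The parahoric subgroups $\tilde G_{y,0}$ and $\tilde M_{y,0}$ act on them through their reductive quotients, which are $C_{\mathsf G}(\mathsf D)^\circ$ and $\mathsf M_0=C_{\mathsf M}(\mathsf D)^\circ$. This is checked directly on the torus and the root subgroups.

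Let $\bar X$ and $\bar\xi$ be the classes of $X$ and $\xi$ in degrees $r$ and $-u$. The isomorphism in (H2) preserves weights, so it carries $\bar\xi$ to an element $N\in\mathsf m$ lying in a weight space of $\mathsf D$. By (4.3), $[\bar X,N]=0$.

The element $N$ is nilpotent. Indeed, since $u>\rho$, (T2) and (D1) give $z\in\mathcal B$ and a representative $\xi'$ of $\chi$ with $\ell_{\xi'}(z)<u$. Write $z=gz'$ with $g\in\tilde G_{y,0}$ and $z'\in\mathcal A(\mathbf S)$. As $\xi'$ also has class $\bar\xi$, every weight occurring in $g^{-1}\bar\xi$ is positive on $z'-y$. So $g^{-1}N$ lies in the Lie algebra of the unipotent radical of a parabolic subgroup.

Take $\lambda$ from Lemma 7; its length is at most $C$. After a further unramified enlargement of $E$, it lifts to a cocharacter of an $\tilde M_{y,0}$-conjugate of $\mathbf S$. The apartment of this conjugate lies in $\tilde{\mathcal B}_M$ and contains $y$. Consider the point $y+\epsilon\lambda$ in it.

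The root factors of $m$ that have depth exactly $r$ at $y$ have nonnegative $\lambda$-weight. The components of $\xi$ that have depth exactly $-u$ at $y$ have $\lambda$-weight at least $1$. All other root factors and components are strictly deeper at $y$. So $y+\epsilon\lambda$ satisfies (4.2) for small $\epsilon$.

The set of points of $\tilde{\mathcal B}_M$ satisfying (4.2) is thus nonempty. It is also closed, bounded, convex and $\Gamma$-stable. By the Bruhat–Tits fixed point theorem it meets $\mathcal B_M$. ∎

### 4.4. Euler characteristics

Call a bounded subset of $\tilde{\mathcal B}$ semialgebraic if its intersection with each closed facet is semialgebraic. Let $\operatorname{eu}$ be the additive Euler characteristic of such sets, for which an open $n$-cell has value $(-1)^n$. A nonempty compact convex semialgebraic set is contractible, so it has value $1$. If a function $f$ takes finitely many values $v$ and has semialgebraic fibres, put $\int f\,d\!\operatorname{eu}=\sum_v v\cdot\operatorname{eu}(f^{-1}(v))$.

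Let $D\subset\mathcal B_M$ be compact, convex and semialgebraic, and let $y\in D$. Let $\chi$ be a character of $G_{y,u}/G_{y,u+}$, represented by $\xi$. Call $\chi$ *$D$-minimal* if $\ell_\xi\ge u$ on $D$.

Since $\ell_\xi$ is convex and $\ell_\xi(y)\le u$, this condition depends only on the germ of $D$ at $y$. It is therefore independent of the choice of $\xi$.

**Lemma 9.** *Put $I_D(u)=\int_De_{G_{y,u+}}\,d\!\operatorname{eu}(y)$. For $u>0$ and all sufficiently small $\epsilon>0$,*
$$I_D(u+\epsilon)=I_D(u),\qquad I_D(u)-I_D(u-\epsilon)=\int_D\ \sum_{\chi}e_\chi\ d\!\operatorname{eu}(y),$$
*where $\chi$ runs over the $D$-minimal characters of $G_{y,u}/G_{y,u+}$.*

*Proof.* Let $f$ be a finite linear combination of indicator functions of compact convex semialgebraic subsets of $D\times\mathbb R$. Writing $B(y,\delta)$ for the closed ball, put
$$f^\pm(y)=\lim_{\delta\to0+}\ \lim_{\epsilon\to0+}\int_{D\cap B(y,\delta)}f(y',u\pm\epsilon)\,d\!\operatorname{eu}(y').$$
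We claim that, for small $\epsilon$,
$$\int_Df(y,u\pm\epsilon)\,d\!\operatorname{eu}(y)=\int_Df^\pm\,d\!\operatorname{eu}.\tag{4.4}$$
By linearity we may take $f=1_P$. Suppose $P$ has both a point of height $u$ and a point strictly on the chosen side of $u$. Then $f^\pm$ is the indicator function of the slice of $P$ at height $u$, and both sides equal $1$. Otherwise both sides are $0$.

Formula (4.4) applies to $f(y',u')=e_{G_{y',u'+}}$, with $u'$ restricted to a compact interval around $u$. Indeed, $D$ meets only finitely many facets, and over each facet $f$ depends only on the signs of finitely many affine functions of $(y',u')$. The indicator function of a relatively open polytope is an integral combination of those of its closed faces, so $f$ has the required form.

By (D2), the integral in the definition of $f^\pm(y)$ equals
$$\sum_\chi e_\chi\cdot\operatorname{eu}\{y'\in D\cap B(y,\delta):\ell_\xi(y')\le u\pm\epsilon\},$$
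where $\chi$ runs over all characters of $G_{y,u}/G_{y,u+}$ and $\xi$ represents $\chi$. These sets are compact and convex. For the plus sign they contain $y$. For the minus sign and small $\epsilon$, they are nonempty exactly when $\chi$ is not $D$-minimal. The lemma now follows from (4.4). ∎

### 4.5. Proof of Proposition 6

Fix $x\in\mathcal A(\mathbf T)^\Gamma$. Choose $U>r$ so large that $\gamma G_{x,U}$ and $\gamma\zeta G_{x,U}$ consist of regular elements and $\Theta_\pi$ is constant on each. Put $K=M_{x,U}$, with Haar measure of total mass $1$, and fix $R>CU$. For $h\in K$ let
$$D_h=\{y\in\mathcal B_M:\ d(x,y)\le R,\ \ \gamma_1h\in M_{y,r}\}.$$
On each apartment, the second condition is given by finitely many affine inequalities. So $D_h$ is compact, convex and semialgebraic. It contains $x$, and it depends on $h$ only modulo an open subgroup of $K$. Define
$$F(u)=\int_K\operatorname{tr}\bigl(\pi(\gamma h)I_{D_h}(u)\bigr)\,dh\qquad(u\geq r).$$

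For large $u$, we have $G_{y,u+}\subset G_{x,U}$ whenever $d(x,y)\le R$. Each $\operatorname{tr}(\pi(\gamma h)e_{G_{y,u+}})$ then equals $\Theta_\pi(\gamma)$. Since $\operatorname{eu}(D_h)=1$, it follows that $F(u)=\Theta_\pi(\gamma)$ for large $u$.

We claim that $F$ is constant. By Lemma 9, it is a right-continuous step function. Its jump at $u>r$ is the Euler integral over $y$ of $\sum_\chi J(y,\chi)$, where
$$J(y,\chi)=\int_{K(y,\chi)}\operatorname{tr}(\pi(\gamma h)e_\chi)\,dh,\qquad K(y,\chi)=\{h\in K:\ y\in D_h,\ \chi\text{ is }D_h\text{-minimal}\}.$$
The two integrals may be interchanged because the one over $K$ is a finite sum. Suppose that some $J(y,\chi)$ is nonzero.

Let $h'\in K\cap M_{y,u}$. Since $u>r$, we have $h'\in M_{y',r}$ for all $y'\in\mathcal B_M$ near $y$. So $D_h$ and $D_{hh'}$ have the same germ at $y$, and $K(y,\chi)h'=K(y,\chi)$. This gives $J(y,\chi)=\chi(h')J(y,\chi)$. Hence $\chi$ is trivial on $M_{x,U}\cap M_{y,u}$.

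Choose $h\in K(y,\chi)$ with $\operatorname{tr}(\pi(\gamma h)e_\chi)\neq0$, and apply Lemma 8 with $m=\gamma_1h$. By Lemma 8(1) and (D1) for $\mathbf M$, the character $\chi$ is represented by some $\xi\in\mathfrak m^*$ with $\ell_\xi(x)<U$. Take $y_\epsilon$ as in Lemma 8(2), with $\epsilon<u$, and put $\theta=C\epsilon/R<1$.

Let $y'$ be the point a fraction $\theta$ of the way from $y_\epsilon$ to $x$. By convexity $\gamma_1h\in M_{y',r}$, and
$$d(x,y')\le(1-\theta)(R+C\epsilon)=(1-\theta^2)R\le R.$$
So $y'\in D_h$. But
$$\ell_\xi(y')\le(1-\theta)(u-\epsilon)+\theta U\le u-\epsilon(1-CU/R)<u.$$
This contradicts the $D_h$-minimality of $\chi$. So $F$ is constant, and
$$\Theta_\pi(\gamma)=F(r)=\int_K\int_{D_h}\operatorname{tr}\bigl(\pi(\gamma h)e_{G_{y,r+}}\bigr)\,d\!\operatorname{eu}(y)\,dh.\tag{4.5}$$

The same argument applies to $\gamma\zeta=(\gamma_0\zeta)\gamma_1$, with the same $\mathbf M$, $K$ and $D_h$. Since $\zeta$ commutes with $h$, (4.1) shows that the right side of (4.5) does not change when $\gamma$ is replaced by $\gamma\zeta$. This proves Proposition 6, and with it Theorem B. ∎

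## 5. Proof of Theorem C

**(1)** By Theorem B, $\Lambda(\gamma,\rho)$ has the stated property. Let $H$ be any open subgroup of $T_{0+}$ that has it.

If $\theta$ is a character of $T/T_{\rho+}$, the constituents of the normalized principal series induced from $\theta$ have depth at most $\rho$ [MP, Theorem 5.2]. The character of this principal series at a regular $t\in T$ is
$$|\Delta(t)|^{-1/2}\sum_{v\in W}\theta(vt),\qquad\text{where }\Delta(t)=\prod_{\alpha\in\Phi}(\alpha(t)-1)$$
[vD]. Taking $\theta=1$ shows that $|\Delta|$ is constant on the regular part of $\gamma H$, which is dense in $\gamma H$. So $\gamma H$ contains no singular element.

Suppose that $h\in H$ and $j=\nu(\alpha(h)-1)\le s_\alpha$ for some root $\alpha$. Here $j\geq1$, and $p>|W|\geq2$. The powers of $\alpha(h)$ are therefore dense in $1+p^j\mathbb Z_p$, which contains $\alpha(\gamma)^{-1}$. As $H$ is compact, $\gamma H$ then contains a singular element, a contradiction. So $H$ satisfies the root conditions in the definition of $\Lambda(\gamma,\rho)$.

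Next, for $h\in H$ we have $\sum_v\theta(v(\gamma h))=\sum_v\theta(v\gamma)$ for all $\theta$. By linear independence of characters, $\gamma h$ lies in the $W$-orbit of $\gamma$ modulo $T_{\rho+}$. So $HT_{\rho+}/T_{\rho+}$ is a $p$-group of order at most $|W|<p$, and it is trivial. Hence $H\subset\Lambda(\gamma,\rho)$.

**(2)** Let $k=\mathbb Q_2$ and $E=k(\sqrt2)$. The different is $(2\sqrt2)$, so $w=1$. The quadratic character $\kappa$ of $k^\times$ attached to $E$ satisfies $\kappa(5)=-1$.

The principal series of $\mathrm{SL}_2(k)$ induced from $\kappa$ is a sum $\pi^+\oplus\pi^-$ of two irreducible representations. Conjugation by $g\in\mathrm{GL}_2(k)$ preserves each of them if $\kappa(\det g)=1$. On the norm-one torus $E^1\subset\mathrm{SL}_2(k)$, the character identity of Labesse and Langlands [LL, §2] reads
$$(\Theta_{\pi^+}-\Theta_{\pi^-})(a+b\sqrt2)=c_1\,\kappa(b)/|b|,$$
with a constant $c_1\ne0$.

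Let $b=2^n$ with $n$ large. Choose $a,a'\in1+4\mathbb Z_2$ so that
$$\gamma=a+b\sqrt2\qquad\text{and}\qquad\gamma'=a'+5b\sqrt2$$
have norm one. Then $s=\nu(2b\sqrt2)=n+\tfrac32$. Since $a'-a=48b^2/(a+a')$ has valuation $2n+3$, the quotient $\tau=\gamma'/\gamma$ satisfies
$$\nu(\tau-1)=\nu(4b\sqrt2)=s+1.$$
The function $\Theta_{\pi^+}-\Theta_{\pi^-}$ takes opposite nonzero values at $\gamma$ and $\gamma'$. So one of $\Theta_{\pi^\pm}$ is not constant on $\gamma T_{s+1}$. For large $n$, $s$ exceeds the depth of $\pi^\pm$. This proves the first assertion.

Now consider the unitary group
$$\mathrm U(1,1)=\{vg:\ v\in E^\times,\ g\in\mathrm{GL}_2(k),\ N_{E/k}(v)\det g=1\},$$
with centre $Z\cong E^1$. Conjugation by this group preserves each of $\pi^\pm$, and $Z\cdot\mathrm{SL}_2(k)$ is an open normal subgroup of finite index.

Extend $\pi^\pm$ to $Z\cdot\mathrm{SL}_2(k)$ by a character of $Z$, and induce to $\mathrm U(1,1)$. The resulting representation $\Pi^\pm$ has finite length and a central character. On regular elements of $\mathrm{SL}_2(k)$, its character is a positive multiple of $\Theta_{\pi^\pm}$.

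Let $t$ be the product of $\gamma^{-1}\gamma'\in\mathrm{SL}_2(k)$ and the scalar $\tau\in Z$. It lies in the centralizer $T$ of $\gamma$ in $\mathrm U(1,1)$, and its eigenvalues are $\tau^2$ and $1$. Since $\nu(\tau^2-1)=s+2$, we have $t\in T_{s+2w}$.

For large $n$ the scalar $\tau$ acts trivially. So, for one choice of sign,
$$\Theta_{\Pi^\pm}(\gamma t)=\Theta_{\Pi^\pm}(\gamma')\neq\Theta_{\Pi^\pm}(\gamma).$$
Thus this character is not constant on $\gamma T_{s+2w}$, although for large $n$ it is constant on $\gamma T_{(s+2w)+}$ by Theorem A. ∎
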